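\documentclass[10pt]{amsart}
\usepackage{mathrsfs,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\uphi}{\underline{\phi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Lipschitz threshold for interval maps]{Thermodynamic formalism of interval maps without a hypothesis on Lyapunov exponents: the Lipschitz threshold}
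\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Zhang's real version of the Makarov--Smirnov formalism assumes that hidden equilibrium states have positive Lyapunov exponent. We prove that this hypothesis always holds for the potentials $g+b\log|Df|$, where $b\geq0$ and $g$ is Lipschitz, or more generally H\"older of bounded variation. Moreover, every Lipschitz potential is hyperbolic, with no condition on the critical orbits. The regularity is optimal in the H\"older scale: the hypothesis and the formalism both fail for a potential that is H\"older of every exponent less than $1$. They also fail for a H\"older potential on each Fibonacci map $|x|^\ell+c$ with $\ell>2$, which solves a problem of Li and Rivera-Letelier.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolic potentials and Lyapunov exponents}
For a uniformly expanding map, the pressure depends analytically on a H\"older potential. For interval maps with critical points, the usual substitute for expansion is a condition on the potential. Write $S_n\phi=\sum_{j<n}\phi\circ f^j$, and call $\phi$ \emph{hyperbolic} if $\sup\frac1nS_n\phi$ is smaller than the pressure $P(f,\phi)$ for some $n$. For continuous $\phi$ this is equivalent to
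\begin{equation}\label{e:hyp}
\sup_\mu\int\phi\,d\mu<P(f,\phi),
\end{equation}
where $\mu$ runs over the invariant probability measures \cite[Proposition 3.1]{IRRL12}. Hyperbolic potentials are well understood \cite{HK82,BT08,LRL14b}. The difficulty is to decide which potentials are hyperbolic.

Buzzi \cite{Buz04} treated potentials that are H\"older with respect to the symbolic metric. For the Euclidean metric, the obstruction comes from measures of zero Lyapunov exponent \cite{IRRL12,Li13}. The strongest result we know that overcomes it is due to Li and Rivera-Letelier \cite{LRL14a}. They prove that a H\"older potential of exponent $\alpha$ is hyperbolic if the map is $C^3$ with non-flat critical points and its pull-backs shrink like $n^{-\beta}$, with $\alpha\beta>1$. This covers all $\alpha$ when the periodic points are repelling and
\begin{equation}\label{e:growth}
|Df^n(v)|\to\infty\quad\text{for every critical value }v.
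\end{equation}
Even for Lipschitz potentials, their result needs a rate of shrinking. Recent work such as \cite{KLi26} still assumes either hyperbolicity of the potential or expansion along the critical orbit.

In the opposite direction, neutral periodic points produce phase transitions; see \cite{CM26} and its references. Li and Rivera-Letelier asked for a phase transition without neutral points. Specifically, they asked for one with the potential $-\dist(\cdot,\omega(0))^\alpha$ on Fibonacci maps of large critical order \cite[\S1.1]{LRL14a}.

Zhang \cite{Zha15} allowed logarithmic singularities at the critical points, and obtained an interval version of the formalism of Makarov and Smirnov \cite{MS00}. There, the measures of zero exponent are excluded by a hypothesis, called $(*)$ below, which is verified for the geometric potential. In this paper we find the H\"older regularity at which $(*)$ becomes automatic.

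\subsection{Precise statements}
We use the setting of \cite{Zha15}. Let $I$ be a compact interval. The \emph{Julia set} $J(f)$ of $f:I\to I$ consists of the points with no neighborhood on which the iterates are equicontinuous. Let $\sA$ be the class of non-injective differentiable maps $f:I\to I$ with the following properties:
\begin{itemize}
\item $Df$ is H\"older, and $f$ has finitely many critical points, all non-flat;
\item $J(f)$ has at least two points and is completely invariant;
\item the periodic points are hyperbolic repelling;
\item $f$ is \emph{topologically exact} on $J(f)$: every non-empty open subset of $J(f)$ is mapped onto $J(f)$ by some iterate.
\end{itemize}
We restrict $f\in\sA$ to $J(f)$. For an invariant probability measure $\nu$, let $h_\nu$ be its entropy and $\chi_\nu=\int\log|Df|\,d\nu$ its Lyapunov exponent. The pressure $P(f,\phi)$ is the supremum of $h_\nu+\int\phi\,d\nu$. The \emph{hidden pressure} $\tP(f,\phi)$ is the same supremum over non-atomic $\nu$, and a non-atomic measure attaining it is a \emph{hidden equilibrium state}.

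Let $\cU$ be the class of potentials
\begin{equation}\label{e:U}
u(x)=g(x)+\sum_c b_c\log|x-c|,\qquad g\text{ H\"older},\quad b_c\geq0,
\end{equation}
where $c$ runs over the critical points in $J(f)$. It contains $\log|Df|$. A finite forward invariant set $\Sigma\subset J(f)$ is \emph{exceptional} if $\varnothing\neq f^{-1}(\Sigma)\setminus\Sigma\subset\{c:b_c>0\}$. Let $\Sigma_{\max}$ be the union of these sets. Put $\theta_\nu=\int u\,d\nu$. Let $\theta_{\max}$ be the supremum of $\theta_\nu$ over periodic orbits, and $\theta_*$ the supremum over those in $\Sigma_{\max}$. Consider the hypothesis
\begin{itemize}
\item[$(*)$] for each $t<0$, all hidden equilibrium states of $-tu$ have positive Lyapunov exponent.
\end{itemize}
Theorems 1 and 2 of \cite{Zha15} state that, for $f\in\sA$ and $u\in\cU$, hypothesis $(*)$ implies:
\begin{itemize}
\item[(I)] $t\mapsto\tP(f,-tu)$ is real analytic on $(-\infty,0)$, and on this interval $P(f,-tu)=\max\{\tP(f,-tu),-t\theta_{\max}\}$;
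\item[(II)] $t\mapsto P(f,-tu)$ fails to be real analytic on $(-\infty,0)$ exactly when $\Sigma_{\max}\neq\varnothing$ and $\theta_*>\sup\{\theta_\nu:\nu(\Sigma_{\max})=0\}$.
\end{itemize}

Our first result removes the hypothesis.

\begin{theorem}\label{t:main}
Let $f\in\sA$ and $u=g+b\log|Df|$, where $b\geq0$ and $g:J(f)\to\R$ is H\"older and of bounded variation, for instance Lipschitz. Then $(*)$ holds. Consequently \textup{(I)} and \textup{(II)} hold.
\end{theorem}

Our second result shows that $(*)$ cannot be removed on all of $\cU$, and that no H\"older exponent less than $1$ can replace the Lipschitz condition.

\begin{theorem}\label{t:sharp}
There are $f\in\sA$ and a H\"older potential $u$ such that
\[
P(f,-tu)=\tP(f,-tu)=0\quad\text{for all sufficiently negative }t,
\]
and such that $(*)$, \textup{(I)} and \textup{(II)} all fail. One can take either of the following:
\begin{enumerate}
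\item a bimodal map $f$ and a potential $u$ such that $Df$ and $u$ are H\"older of every exponent less than $1$;
\item any Fibonacci map $f(x)=|x|^\ell+c$ with $\ell>2$, acting on $[f(0),f^2(0)]$, and $u=-\dist(\cdot,\omega(0))^\alpha$ with $\alpha>0$ sufficiently small.
\end{enumerate}
\end{theorem}

Statement (b) solves the problem of Li and Rivera-Letelier, and includes a polynomial $x^4+c$. It is false for $\ell=2$, where \eqref{e:growth} holds by \cite{LM93}.

\subsection{Consequences}
For bounded potentials we obtain the following.

\begin{coro}\label{c:lip}
Let $f\in\sA$. Every H\"older potential $g$ of bounded variation is hyperbolic. It has a unique equilibrium state, which has positive entropy and is exponentially mixing, and $t\mapsto P(f,tg)$ is real analytic on $\R$.
\end{coro}

So for Lipschitz potentials, neither \eqref{e:growth} nor any rate of shrinking is needed.

\begin{rema}
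The theorems of \cite{Zha15} are proved there in detail for $u=\log|Df|$, with the indication that the proofs extend to $\cU$. We use them only for the last sentence of Theorem \ref{t:main}. For $b=0$ that sentence also follows from Corollary \ref{c:lip}.
\end{rema}

The method also gives the topologically exact case of a conjecture of Galeeva, Martens and Tresser \cite{GMT97}; see also \cite{MT96}.

\begin{coro}\label{c:affine}
Let $f:I\to I$ be continuous, piecewise affine with finitely many pieces, and topologically exact. Then there is $n\geq1$ such that $|Df^n|>1$ wherever it is defined.
\end{coro}

\subsection{Proof strategy}
The positive results come from a statement in which no smoothness appears. Piecewise monotone maps always have finitely many pieces.

\begin{theorem}[Key Lemma]\label{t:key}
Let $f:I\to I$ be continuous, piecewise monotone and topologically exact, and let $\phi:I\to\R$ have bounded variation. For every non-atomic ergodic measure $\mu$ there is an ergodic measure $\nu$ with
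\[
h_\nu>0\quad\text{and}\quad h_\nu+\int\phi\,d\nu>\int\phi\,d\mu.
\]
\end{theorem}

The Key Lemmas of \cite{LRL14a,Zha15} are proved by bounding the distortion of $S_n\phi$ along a backward orbit, which requires a rate of shrinking. We work instead with all the intervals cut out by a long orbit at once. They are disjoint, so the oscillations of $\phi$ on them add up to at most its variation. By a combinatorial fact of Martens and Tresser \cite{MT96}, who used it to control slopes of piecewise affine maps, $f$ induces a matching of these intervals.

If the Key Lemma fails, we construct a measure for which nearly every matched interval almost fills the image containing it. This forces $f$ to be injective on the support of $\mu$, and then not to fold that support. Such behavior is incompatible with exactness.

\subsection{Organization of the paper}
Section \ref{s:horse} turns a bound on the pressure into a summability property. Section \ref{s:inter} proves the estimate on matchings, and Section \ref{s:key} proves the Key Lemma. Theorem \ref{t:main} and the corollaries are deduced in Section \ref{s:formalism}. Section \ref{s:phase} proves Theorem \ref{t:sharp}, and Section \ref{s:further} describes the case that remains open.

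\section{Horseshoes}\label{s:horse}
In Sections \ref{s:horse}--\ref{s:key}, $f$ and $\phi$ are as in the Key Lemma. Let $V$ be the variation of $\phi$ and $\|\phi\|$ its supremum norm. Intervals are non-degenerate. For an interval $K$ we write $|K|$ for its length, $K^\circ$ for its interior, and $\uphi(K)=\inf_{\overline K}\phi$.

If $D$ and $K$ are closed intervals and $D\subset f^n(K)$, then $K$ contains a closed interval $D'$ with $f^n(\partial D')=\partial D$ and $f^n((D')^\circ)=D^\circ$. We call $D'$ a \emph{lift} of $D$. By exactness, $f$ is constant on no interval, and all intervals of length at least $\eps$ cover $I$ after a bounded number of iterates. In particular,
\begin{equation}\label{e:nocontr}
\inf\{|f^n(K)|:n\geq0,\ |K|\geq\eps\}>0\quad\text{for every }\eps>0.
\end{equation}

We say that $\phi$ is \emph{summable} if for each interval $B\subset I$ there is $C_B$ such that
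\[
\sum_i\exp\Big(\inf_{D_i}S_{r_i}\phi\Big)\leq C_B
\]
whenever the $D_i$ are closed intervals with disjoint interiors, $r_i\geq0$, and $f^{r_i}(D_i)\supset B$. The next proposition is a variant of the lower bounds for the pressure in \cite{IRRL12,LRL14a}.

\begin{prop}\label{p:horse}
If $h_\nu+\int\phi\,d\nu\leq0$ for every ergodic $\nu$ with $h_\nu>0$, then $\phi$ is summable.
\end{prop}

\begin{proof}
It suffices to consider finite families. Choose two disjoint closed intervals in $B^\circ$, and $M\geq1$ such that $f^M$ maps each of them onto $I$. Each has a lift under $f^{r_i}$ in the interior of $D_i$. We obtain pairwise disjoint closed intervals $E_a$, two for each $i$, with $f^{n_a}(E_a)=I$ for $n_a=r_i+M$. On $E_a$ we have
\[
\exp S_{n_a}\phi\geq w_a:=\exp\Big(\inf_{D_i}S_{r_i}\phi-M\|\phi\|\Big).
\]
Put $Z=\sum w_a$, and define $F=f^{n_a}$ on $E_a$. The points whose $F$-orbit is defined forever form a compact set, which factors onto the full shift. So the Bernoulli measure with weights $w_a/Z$ is the image of an ergodic $F$-invariant measure $\lambda$.

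Put $\tau=\sum n_aw_a/Z$ and $\nu=\tau^{-1}\sum_a\sum_{k<n_a}f^k_*(\lambda|_{E_a})$. The projection from the tower over $F$ to $I$ is finite-to-one. Hence $\nu$ is ergodic, and Abramov's formula gives
\[
\tau h_\nu=h_\lambda(F)\geq-\sum_a\frac{w_a}Z\log\frac{w_a}Z>0.
\]
Since $\tau\int\phi\,d\nu\geq\sum(w_a/Z)\log w_a$, we get $\log Z\leq\tau(h_\nu+\int\phi\,d\nu)\leq0$. So we can take $C_B=e^{M\|\phi\|}$.
\end{proof}

\section{Interlacing}\label{s:inter}
The aim of this section is Proposition \ref{p:match}. For a finite set $Q$, let $\cI(Q)$ be the family of bounded components of $\R\setminus Q$. When $f$ is injective on $Q$, a \emph{matching} is a bijection $\sigma:\cI(Q)\to\cI(f(Q))$ such that $\sigma(L)\subset f(L)$ for all $L$.

\begin{prop}\label{p:match}
Let $\mu$ be a non-atomic ergodic measure with support $X$ and $\int\phi\,d\mu\geq0$. Let $m$ be a finite measure on $\R$ that is positive on the open subintervals of $I$. Suppose there is $C_0$ such that, for every finite $Q\subset X$,
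\begin{equation}\label{e:subconf}
\sum_{L\in\cI(Q)}\Big(\log\frac{m(f(L)^\circ)}{m(L)}+\uphi(L)\Big)\leq C_0.
\end{equation}
Then there are finite sets $Q_n\subset X$ converging to $X$ in the Hausdorff metric, with $f$ injective on $Q_n$ and $m(f(Q_n))=0$, and there are matchings $\sigma_n$ and a constant $C$, such that
\begin{equation}\label{e:excess}
\sum_{L\in\cI(Q_n)}\log\frac{m(f(L)^\circ)}{m(\sigma_n(L))}\leq C\quad\text{for all }n.
\end{equation}
\end{prop}

All the terms in \eqref{e:excess} are non-negative. The proof uses two lemmas. For periodic orbits, the first is the interwinding theorem of \cite{MT96}. The second is standard.

\begin{lemm}\label{l:hall}
If $f$ is injective on the finite set $Q$, then a matching exists.
\end{lemm}

\begin{proof}
Work in the vector space with basis $(e_q)_{q\in f(Q)}$. To $(a,b)\in\cI(Q)$ associate the vector $e_{f(b)}-e_{f(a)}$. These vectors are linearly independent. Up to sign, each is the sum of the vectors $e_{q'}-e_q$ over the intervals $(q,q')\in\cI(f(Q))$ lying between $f(a)$ and $f(b)$. Thus, given $k$ members of $\cI(Q)$, at least $k$ members of $\cI(f(Q))$ are each contained in the image of one of them. Hall's marriage theorem applies.
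\end{proof}

\begin{lemm}\label{l:cob}
Let $\mu$ be ergodic, and let $E$ be measurable and finite almost everywhere. If $E-E\circ f$ is bounded on one side, then its integral is zero.
\end{lemm}

\begin{proof}
By the ergodic theorem, $(E-E\circ f^N)/N$ converges almost everywhere to this integral, finite or not. It also converges to $0$ in measure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:match}]
For $\mu$-almost every $x$, the orbit of $x$ is infinite, is dense in $X$, and avoids the atoms of $m$. Put $Q_n(x)=\{x,f(x),\dots,f^n(x)\}$ and
\[
E_n(x)=\sum_{L\in\cI(Q_n(x))}\log m(L),\qquad
\Delta_n(x)=\sum_{L\in\cI(Q_n(x))}\log m(f(L)^\circ)-E_n(f(x)).
\]
Since $f(Q_n(x))=Q_n(f(x))$, the number $\Delta_n(x)$ is the sum in \eqref{e:excess} for any matching of $Q_n(x)$. So $\Delta_n\geq0$ by Lemma \ref{l:hall}. Comparing $\uphi(L)$ with the value of $\phi$ at the right endpoint of $L$ gives $\sum_L\uphi(L)\geq S_{n+1}\phi(x)-V-\|\phi\|$. With $C_1=C_0+V+\|\phi\|$, inequality \eqref{e:subconf} therefore yields
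\[
0\leq\Delta_n\leq E_n-E_n\circ f-S_{n+1}\phi+C_1.
\]
In particular $E_n-E_n\circ f$ is bounded below, so its integral vanishes. Hence $\int\Delta_n\,d\mu\leq C_1$ for all $n$. By Fatou's lemma, $\liminf_n\Delta_n(x)<\infty$ for almost every $x$. Fix such a point and pass to a subsequence.
\end{proof}

\section{Proof of the Key Lemma}\label{s:key}
In this section we prove the following.

\begin{prop}\label{p:neg}
If $\phi$ is summable, then $\int\phi\,d\mu<0$ for every non-atomic ergodic measure $\mu$.
\end{prop}

The Key Lemma follows. Indeed, subtract a constant so that $\int\phi\,d\mu=0$. Then $\phi$ is not summable, and Proposition \ref{p:horse} provides $\nu$.

Suppose, for a contradiction, that $\phi$ is summable and $\int\phi\,d\mu\geq0$. The support $X$ of $\mu$ has no isolated points and satisfies $f(X)=X$. By exactness, it is either $I$ or a Cantor set.

\subsection{The case $X=I$}
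We first construct $m$, by a variant of the Patterson--Sullivan method, and then contradict \eqref{e:excess}.

\medskip
{\bf 1.} Let $\cD_n$ be the family of all lifts of $I$ under $f^n$. Its members have disjoint interiors, and by exactness their lengths tend to $0$ uniformly as $n\to\infty$. Let $x_D$ be the midpoint of $D$. By summability, the measure
\[
\sum_{n\geq N}e^{-n/N}\sum_{D\in\cD_n}\exp\Big(\inf_DS_n\phi\Big)\delta_{x_D}
\]
is finite. Let $m_N$ be its normalization, and let $m$ be a weak$^*$ accumulation point as $N\to\infty$.

Let $K$ be a closed interval with $f^M(K)=I$. Each member of $\cD_n$ has a lift in $K$ belonging to $\cD_{n+M}$. So $m_N(K)\geq e^{-M(1+\|\phi\|)}$, and $m$ is positive on intervals.

Now let $K\subset I$ be an open interval, and let $W$ be an open interval with $\overline W\subset f(K)^\circ$. Choose a closed interval $K'\subset K$ with $\overline W\subset f(K')^\circ$. For large $n$, every $D\in\cD_n$ with $x_D\in W$ lies in $f(K')$, and so has a lift in $K'$. Thus $m_N(W)\leq e^{1/N-\uphi(K)}m_N(K')$ for large $N$. Passing to the limit and then enlarging $W$, we get
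\[
m(f(K)^\circ)\leq e^{-\uphi(K)}m(K).
\]
So \eqref{e:subconf} holds with $C_0=0$.

\medskip
{\bf 2.} Take $Q_n$ and $\sigma_n$ from Proposition \ref{p:match}. Near a turning point there are disjoint closed intervals $A_1,A_2$ that $f$ maps homeomorphically onto the same interval $A$. Let $W$ be an open interval with $\overline W\subset A^\circ$ and $m(\partial W)=0$. For large $n$, consider those $L\in\cI(Q_n)$ that meet $(A_1\cup A_2)\cap f^{-1}(W)$. Their images cover $W\setminus f(Q_n)$ twice, while the intervals $\sigma_n(L)$ are disjoint and lie in a small neighborhood of $W$. Hence
\[
\sum m(f(L)^\circ)\geq2m(W),\qquad\sum m(\sigma_n(L))\leq\tfrac43m(W).
\]
One of these $L$ contributes at least $\log\frac32$ to \eqref{e:excess}. Using $k$ such intervals $W$ with disjoint closures, we obtain $k\log\frac32\leq C$ for every $k$. This is a contradiction.

\subsection{The case of a Cantor set}
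A \emph{gap} is a component of $\R\setminus X$. We declare the following finitely many gaps to be \emph{terminal}: the two unbounded gaps, those containing a turning point, and one further bounded gap $B_0$. If $G$ is not terminal, then $f$ maps it homeomorphically onto an open interval with endpoints in $X$. So every gap $G'$ meeting $f(G)$ is contained in $f(G)$; we then write $G\to G'$.

A \emph{path} is a sequence $G_0\to\dots\to G_r$, with $r\geq0$, in which exactly the last gap is terminal. Its weight is $\exp\sum_{i<r}\uphi(G_i)$. Let $m(G)$ be the total weight of the paths starting at $G$. Thus $m(G)=1$ for terminal $G$. Some point of each bounded gap is eventually mapped into $B_0$, so $m(G)>0$ for all $G$.

For each path of bounded gaps, successive lifts give a closed interval $D$ with $f^i(D)\subset\overline{G_i}$ and $f^r(D)=\overline{G_r}$. No path is a proper initial segment of another, so these intervals have disjoint interiors. Summability now gives $\sum_Gm(G)<\infty$.

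Spread the mass $m(G)$ over $G$ with a positive density. We obtain a finite non-atomic measure $m$ on $\R$, positive on intervals, with $m(X)=0$ and
\begin{equation}\label{e:conf}
m(G)=e^{\uphi(G)}m(f(G))\quad\text{for non-terminal }G.
\end{equation}
Let $K$ be an interval with endpoints in $X$ that contains no terminal gap and has $k$ turning points in its interior. Summing \eqref{e:conf} over the gaps in $K$ gives
\begin{equation}\label{e:twosided}
e^{\uphi(K)}m(f(K))\leq m(K)\leq2^ke^{\sup_K\phi}m(f(K)).
\end{equation}
A term of \eqref{e:subconf} is therefore non-positive unless $L$ contains a terminal gap, and in that case it is at most $\log m(\R)+\|\phi\|$. So Proposition \ref{p:match} applies.

For a bounded gap $G$ and large $n$, let $L_n(G)$ be the member of $\cI(Q_n)$ containing $G$. Its endpoints converge to those of $G$. By \eqref{e:excess}, we have $m(\sigma_n(L_n(G)))\geq e^{-C}m(f(G))$. Also $f(Q_n)\to X$, and $m$ has no atoms. After passing to a diagonal subsequence, $\sigma_n(L_n(G))$ therefore converges, for every $G$, to a bounded gap $\sigma(G)\subset f(\overline G)$. In the limit, \eqref{e:excess} gives
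\begin{equation}\label{e:delta}
\sum_G\delta(G)\leq C,\qquad\text{where }\ \delta(G):=\log\frac{m(f(G))}{m(\sigma(G))}\geq0.
\end{equation}

A \emph{block} is the convex hull $U$ of a non-empty open and closed subset of $X$. It has two adjacent gaps $H^-$ and $H^+$, and $\mu(U)>0$. Put
\[
\rho(U)=\min\{m(H^-),m(H^+)\}/m(U).
\]
We call $U$ a \emph{cluster} if $m(H^\pm)\geq m(G)$ for every gap $G\subset U$. For $0<\eta<1$, removing from $\R$ the gaps of mass greater than $\eta$ leaves finitely many clusters. They cover $X$, and their lengths tend to $0$ uniformly as $\eta\to0$.

\begin{lemm}\label{l:nosplit}
There is $\eps_0>0$ such that, for every cluster $U$ with $|U|<\eps_0$, exactly one component of $f^{-1}(U)$ meets $X$.
\end{lemm}

\begin{proof}
Let $\cE$ be the finite set of bounded gaps $G$ that are terminal or satisfy $\delta(G)\geq\log2$. Put $\eps_0=\min_{G\in\cE}|\sigma(G)|$. Let $s$ be the number of components of $f^{-1}(U)$ meeting $X$. We have $s\geq1$ because $f(X)=X$. Suppose $s\geq2$.

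Each of these components meets $X$ in a relatively open set, so it meets $Q_n$ for large $n$. Put $k_n=\#(f(Q_n)\cap U)$. Then $k_n-1$ members of $\cI(f(Q_n))$ lie in $U$, but only $k_n-s$ members of $\cI(Q_n)$ lie in $f^{-1}(U)$. Hence some $L\in\cI(Q_n)$ satisfies $\sigma_n(L)\subset U$ and $f(L)\not\subset U$. The interval $f(L)$ then meets a gap $H$ adjacent to $U$.

The set $f^{-1}(H)$ is disjoint from $X$ and has finitely many components, so it meets finitely many gaps. Along a subsequence we may thus assume that $H$ is fixed and that $L=L_n(G)$, for a fixed bounded gap $G$ with $f(G)\cap H\neq\varnothing$. Then $\sigma(G)\subset U$, so $G\notin\cE$. In particular $G$ is not terminal, and $f(G)$ contains both $H$ and $\sigma(G)$. Since $U$ is a cluster, $m(f(G))\geq2m(\sigma(G))$. This contradicts $G\notin\cE$.
\end{proof}

\begin{lemm}\label{l:nospace}
There are $R$ and $\eps_1>0$ such that $\rho(U)<R$ for every block with $|U|<\eps_1$.
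\end{lemm}

\begin{proof}
Let $d$ be the number of turning points, and put $R=2^de^{2V}$. For a block $U$ put $\kappa(U)=2^{-k}e^{-v}$. Here $k$ is the number of turning points in $U^\circ$, and $v$ is the oscillation of $\phi$ on $I\cap\overline{H^-\cup U\cup H^+}$. For pairwise disjoint blocks, these enlarged intervals split into two families with disjoint interiors. So the product of the numbers $\kappa$ over such blocks is at least $1/R$.

By \eqref{e:nocontr}, there is $\eps_1\in(0,|I|)$ such that any interval $K$ with $|f^j(K)|<\eps_1$ for some $j\geq0$ satisfies $|K|<\eps_0$ and $m(K)<1/R$. Such an interval contains no terminal gap.

Suppose that $|U_0|<\eps_1$ and $\rho(U_0)\geq R$. We construct an infinite sequence of pairwise disjoint blocks $U_j$ such that $f(U_{j+1})\subset U_j$ and
\begin{equation}\label{e:induct}
\mu(U_j)=\mu(U_0),\qquad\rho(U_j)\geq R\prod_{i=1}^j\kappa(U_i)\geq1.
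\end{equation}
This is impossible, because $\mu(U_0)>0$.

Assume $U_0,\dots,U_j$ have been constructed. Then $U_j$ is a cluster of length less than $\eps_0$. Let $U_{j+1}$ be the convex hull of $X\cap f^{-1}(U_j)$. By Lemma \ref{l:nosplit}, $f(U_{j+1})\subset U_j$. Hence $X\cap U_{j+1}=X\cap f^{-1}(U_j)$, so $\mu(U_{j+1})=\mu(U_j)$. The blocks $U_1,\dots,U_{j+1}$ are pairwise disjoint, since their images are.

Let $G$ be a gap adjacent to $U_{j+1}$. If $G$ is terminal, then $m(G)=1\geq R\,m(U_{j+1})$. Otherwise $f(G)$ has one endpoint in $U_j$ and the other in $X\setminus U_j$, so it contains a gap adjacent to $U_j$. By \eqref{e:conf} and \eqref{e:twosided},
\[
m(G)\geq e^{\uphi(G)}\rho(U_j)\,m(U_j)\geq\kappa(U_{j+1})\,\rho(U_j)\,m(U_{j+1}).
\]
This proves \eqref{e:induct} for $j+1$.

It remains to show that $U_{j+1}$ is disjoint from $U_0$. Suppose they meet. If they are not nested, each contains a gap adjacent to the other. As both have $\rho\geq1$, each then has strictly larger $m$-measure than the other, which is absurd. If they are nested, they coincide, because they have the same $\mu$-measure and $X$ is the support of $\mu$. Then $f^{j+1}(U_0)\subset U_0$, contrary to exactness.
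\end{proof}

\begin{proof}[End of the proof of Proposition \ref{p:neg}]
There are three parts.

\medskip
{\bf 1.} \emph{The map $f:X\to X$ is a homeomorphism.} Every $y\in X$ lies in arbitrarily short clusters $U$. If $U$ is short enough, distinct preimages of $y$ lie in distinct components of $f^{-1}(U)$. By Lemma \ref{l:nosplit}, only one of them is in $X$.

\medskip
{\bf 2.} \emph{No turning point is accumulated by $X$ from both sides.} Suppose $c$ is such a point, say a local maximum, and put $v=f(c)$. For small $\eta>0$ let
\[
X^-=f(X\cap[c-\eta,c]),\qquad X^+=f(X\cap[c,c+\eta]).
\]
By Part 1, these compact sets meet only at $v$, and their union is a neighborhood of $v$ in $X$. Both accumulate at $v$ from the left, and $v$ is the left endpoint of a gap $H_\infty$. The gaps just to the left of $v$ with one endpoint in $X^-$ and one in $X^+$ therefore form a sequence $H_1<H_2<\cdots$ converging to $v$.

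For large $i$, no gap between $H_i$ and $v$ has mass greater than $m(H_i)$. Otherwise, removing all gaps of mass greater than $m(H_i)$ would leave a short cluster $U\supset H_i$ with $v\notin U$. The endpoints of $H_i$ have preimages in $X$ on opposite sides of $c$, and $c\notin f^{-1}(U)$. This would contradict Lemma \ref{l:nosplit}.

Let $K_i=(\inf H_i,\sup H_{i+1})$. Its endpoints lie in the same set $X^\pm$, and $K_i$ is disjoint from that set. So for large $i$ we have $K_i=f(G_i)$, where the $G_i$ are distinct non-terminal gaps near $c$. By the previous paragraph $m(\sigma(G_i))\leq m(H_i)$, and by \eqref{e:delta} we have $\delta(G_i)\to0$. Hence
\[
m(H_{i+1})\leq m(K_i\setminus H_i)=o(m(H_i)).
\]
The block $U_i=[\sup H_i,v]$ thus satisfies
\[
m(U_i)=\sum_{j\geq i}m(K_j\setminus H_j)=o(m(H_i)).
\]
Its adjacent gaps are $H_i$ and $H_\infty$, so $\rho(U_i)\to\infty$. This contradicts Lemma \ref{l:nospace}.

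\medskip
{\bf 3.} By Part 2, each $x\in X$ lies in a block $U'$ on which $f$ is injective. By Part 1, $f(X\cap U')$ is open in $X$. So every sufficiently short block $U\ni x$ satisfies $f(X\cap U)=X\cap f(U)$. By compactness, $X$ is covered by disjoint blocks $U_1,\dots,U_k$ with this property on which $f$ is injective. Their images are again $k$ disjoint blocks covering $X$.

Thus $f$ maps the gaps inside $\bigcup U_i$ bijectively onto the gaps inside $\bigcup f(U_i)$. In each case exactly $k-1$ bounded gaps are left over. So $G\mapsto f(G)$ extends to a permutation $\tau$ of all the bounded gaps.

By exactness, the iterates of a gap cannot all be gaps. So every forward $\tau$-orbit visits the $k-1$ gaps between the $U_i$, and hence visits them infinitely often. As $\tau$ is a permutation, every orbit is a finite cycle through one of these gaps. Then $X$ has finitely many gaps, which is impossible for a Cantor set.
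\end{proof}

\section{Hyperbolicity and the Makarov--Smirnov formalism}\label{s:formalism}
We first transfer the Key Lemma to a map $f\in\sA$. By exactness, $J(f)$ has no isolated points. Let $\pi:I\to[0,1]$ be the distribution function of a non-atomic probability measure with support $J(f)$. By complete invariance, $f$ maps each component of $I\setminus J(f)$ into such a component. So there is a continuous map $F$ of $[0,1]$ with $F\circ\pi=\pi\circ f$. It is piecewise monotone and topologically exact.

Put $\iota(y)=\min(J(f)\cap\pi^{-1}(y))$. This map is increasing, and it inverts $\pi|_{J(f)}$ outside a countable set. Hence $\pi$ identifies the non-atomic invariant measures of $f|_{J(f)}$ with those of $F$, preserving ergodicity and entropy. If $g$ has bounded variation on $J(f)$, so does $g\circ\iota$ on $[0,1]$. The Key Lemma therefore holds for $f|_{J(f)}$ and $g$.

We will also use Ruelle's inequality \cite{Rue78}: $h_\nu\leq\max\{\chi_\nu,0\}$ for ergodic $\nu$.

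\begin{proof}[Proof of Theorem \ref{t:main}]
Put $s=-t>0$, and let $\mu$ be a non-atomic ergodic measure with $\chi_\mu\leq0$. Then $h_\mu=0$. Let $\nu$ be given by the Key Lemma for $sg$. Since $h_\nu>0$, the measure $\nu$ is non-atomic and $\chi_\nu>0$. As $b\geq0$,
\[
h_\mu+s\int u\,d\mu\leq s\int g\,d\mu<h_\nu+s\int g\,d\nu\leq h_\nu+s\int u\,d\nu\leq\tP(f,su).
\]
So $\mu$ is not a hidden equilibrium state.

The number $\tP(f,su)$ is finite, since there are ergodic measures of positive entropy. There are only countably many periodic points, so almost every ergodic component of a non-atomic measure is non-atomic. Hence almost every ergodic component of a hidden equilibrium state is again one, and has positive exponent. This proves $(*)$. Statements (I) and (II) follow from \cite[Theorems 1 and 2]{Zha15}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lip}]
Let $\mu$ be an ergodic measure maximizing $\int g\,d\mu$, and normalize $g$ so that this integral is $0$. Suppose that \eqref{e:hyp} fails, so $P(f,g)=0$. By the Key Lemma, $\mu$ is carried by the orbit of a periodic point $p$, of period $N$ say. By Proposition \ref{p:horse}, $g\circ\iota$ is summable for $F$.

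Let $\psi$ be the contracting local inverse of $f^N$ at $p$. Choose a closed interval $D$ near $p$ whose endpoints are accumulated by $J(f)$ from both sides, and such that the intervals $D_k=\psi^k(D)$ are pairwise disjoint. For $j\leq Nk$, the endpoints of $f^j(D_k)$ are also accumulated from both sides, so $\iota(\pi(f^j(D_k)))\subset f^j(D_k)$.

Since $g$ is H\"older, $S_Ng(p)=0$ and $\psi$ contracts, the sums $S_{Nk}(g\circ\iota)$ are bounded on $\pi(D_k)$, uniformly in $k$. But the intervals $\pi(D_k)$ are disjoint and $F^{Nk}(\pi(D_k))=\pi(D)$. This contradicts summability.

Thus $g$ is hyperbolic, and so is $tg$ for every $t\in\R$. By \cite[Theorem B]{LRL14b}, a hyperbolic H\"older potential for $f$ has a unique equilibrium state, which has positive entropy and is exponentially mixing, and the pressure is real analytic at this potential in every H\"older direction. This gives the other assertions.
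\end{proof}

\begin{proof}[Proof of Corollary \ref{c:affine}]
Put $\phi=-\log|Df|$, with either one-sided value at the break points. If $f^r(D)\supset B$, then $\exp(\inf_DS_r\phi)\leq|D|/|B|$. So $\phi$ is summable, and by Proposition \ref{p:neg} every non-atomic ergodic measure has positive exponent. The one-sided exponents of periodic points are positive too. Otherwise an iterate of $f$ would map a short interval into itself.

Double the break points and their preimages in the usual way. This gives a compact system on which $\log|Df|$ is continuous and has positive integral for every ergodic measure. Hence some Birkhoff sum of $\log|Df|$ is positive everywhere.
\end{proof}

\section{Phase transitions for H\"older potentials}\label{s:phase}
In this section we prove Theorem \ref{t:sharp}. Both examples use the following observation.

\begin{lemm}\label{l:freeze}
Let $f\in\sA$. Let $u\leq0$ be a H\"older potential that vanishes on a non-empty compact forward invariant set $X\subset J(f)$ without periodic points. Suppose there is $C>0$ with $\chi_\nu\leq-C\int u\,d\nu$ for all non-atomic ergodic $\nu$. Then $P(f,-tu)=\tP(f,-tu)=0$ for $t\leq-C$, and $(*)$, \textup{(I)} and \textup{(II)} fail.
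\end{lemm}

\begin{proof}
By Ruelle's inequality, $h_\nu\leq-C\int u\,d\nu$ for all ergodic $\nu$; for periodic orbits this is trivial. So $P(f,-tu)\leq0$ for $t\leq-C$. An ergodic measure $\mu$ on $X$ is non-atomic and has $\int u\,d\mu=0$ and $\chi_\mu\leq0$. For these $t$ both pressures therefore vanish, and $\mu$ violates $(*)$.

Both pressures are positive for $t$ near $0$, because $f$ has positive entropy. So neither is analytic on $(-\infty,0)$. As $u$ has no singularities, $\Sigma_{\max}=\varnothing$, and (II) fails along with (I).
\end{proof}

\subsection{An example of Denjoy type}
\begin{proof}[Proof of Theorem \ref{t:sharp}\textup{(a)}]
We place Denjoy's construction inside a map with three full branches, and then smooth the turning points.

\medskip
{\bf 1.} Fix an irrational $\beta\in(0,1)$. For $n\geq1$, let $\lambda_n$ be proportional to $(n+1)^{-1}\log^{-2}(n+1)$, with $\sum\lambda_n=\frac13$. Place disjoint open intervals $G_n$ of length $\lambda_n$ in $[\frac13,\frac23]$, in the same order as the fractional parts $\{-n\beta\}$ in $[0,1]$. Their complement $Y$ is a Cantor set of zero Lebesgue measure. There is a continuous monotone map $p:[\frac13,\frac23]\to[0,1]$ sending $G_n$ to $\{-n\beta\}$. Write $G_1=(a,a')$ and $s=p^{-1}(\beta)$.

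Put $\psi=1$ on $Y$. On $G_n$, for $n\geq2$, put
\[
\psi=1+6(\lambda_{n-1}/\lambda_n-1)\,\xi(1-\xi),
\]
where $\xi\in(0,1)$ is the affine coordinate of $G_n$. Then $\int_{G_n}\psi=\lambda_{n-1}$. For every $\alpha<1$ we have $\lambda_{n-1}/\lambda_n-1=O(1/n)=O(\lambda_n^\alpha)$, so $\psi$ is H\"older of exponent $\alpha$.

Define $T$ on $[\frac13,a]\cup[a',\frac23]$ by $DT=\psi$, $T(\frac13)=s$ and $T(a')=\frac13$. It maps these two intervals onto $[s,\frac23]$ and $[\frac13,s]$, and $G_n$ onto $G_{n-1}$. We have $T(Y)=Y$, and $p\circ T=p+\beta \pmod 1$ on $Y$. So $Y$ contains no periodic point.

\medskip
{\bf 2.} Extend $T$ continuously to $[0,1]$ as follows. Map $[0,\frac13]$ onto $[0,s]$ and $[\frac23,1]$ onto $[s,1]$. On the three thirds of $[a,a']$, let $T$ go monotonically from $\frac23$ to $1$, from $1$ to $0$, and from $0$ to $\frac13$. Each of these five intervals is shorter than its image. So we can take $\psi=|DT|$ to be smooth on each of them, equal to $1$ at $\frac13,a,a',\frac23$ and larger than $1$ elsewhere, and equal to $2$ near $0$, $1$ and the two turning points.

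Now $\psi$ is continuous and $\psi>1$ outside $Y$. In particular all periodic points are repelling. An interval of length at least $\eps$ containing no turning point gains a definite amount of length under $T$. So every interval has an iterate containing a turning point, and then one containing the fixed point $0$ or $1$. The latter grows until it contains a full branch. Thus $T$ is exact.

\medskip
{\bf 3.} Let $H(x)=\sin^2(\pi x/2)$, and put
\[
f=H\circ T\circ H^{-1},\qquad u=-\log\psi\circ H^{-1},\qquad X=H(Y).
\]
Near $0$ we have $f(y)=4y(1-y)$, and symmetrically near $1$. The turning points become real analytic quadratic critical points. Hence $f\in\sA$, and $Df$ and $u$ are H\"older of every exponent less than $1$.

With $E=\log DH\circ H^{-1}$, we have $\log|Df|=-u+E\circ f-E$ outside a finite set. Lemma \ref{l:cob} gives $\chi_\nu=-\int u\,d\nu$ for non-atomic ergodic $\nu$. So Lemma \ref{l:freeze} applies with $C=1$.
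\end{proof}

\subsection{Sets on which the derivative grows polynomially}
The next proposition reduces Theorem \ref{t:sharp}(b) to an estimate along the critical orbit.

\begin{prop}\label{p:poly}
Let $f:I\to I$ have a Lipschitz derivative, and let $X$ be a non-empty compact forward invariant set. Suppose that $\sup_X|Df^n|\leq(2n)^A$ for some $A$ and all $n\geq1$. Then for every sufficiently small $\alpha>0$ there is $C$ such that
\[
\chi_\nu\leq C\int\dist(\cdot,X)^\alpha\,d\nu\quad\text{for every ergodic }\nu.
\]
\end{prop}

\begin{proof}
Increase $A$ so that $A\geq1$ and $\sup_I|Df|\leq2^A$. Put $M_n=(2n)^A$ and $B=2A+1$. Let $\Lambda>0$ be a Lipschitz constant of $Df$. It suffices to treat $\alpha=1/(4B)$. Call an interval of integers $[a,a']$ \emph{tame} for $y$ if
\[
|Df^{j-i}(f^i(y))|\leq eM_{j-i}\quad\text{whenever }a\leq i<j\leq a'.
\]

{\bf 1.} We claim there is $\gamma>0$ such that $[0,n]$ is tame for $y$ if $\dist(y,X)\leq\gamma n^{-B}$. Let $x\in X$ and $\eta=1/(nM_n)$. For $0\leq i<j\leq n$, expanding the product gives
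\[
\prod_{k=i}^{j-1}\big(|Df(f^k(x))|+\eta\big)\leq\sum_{r}\binom{j-i}{r}\eta^rM_{j-i}^{r+1}\leq eM_{j-i}.
\]
Suppose $|y-x|\leq\eta/(e\Lambda M_n)$. Induction on $k$ and the mean value theorem then give $|f^k(y)-f^k(x)|\leq\eta/\Lambda$ for $k\leq n$. So $|Df(f^k(y))|\leq|Df(f^k(x))|+\eta$, and the claim follows.

\medskip
{\bf 2.} We may assume $\chi_\nu>0$. Let $y$ be a $\nu$-typical point. Put $a_0=0$, and let $a_{k+1}$ be the largest integer such that $[a_k,a_{k+1}]$ is tame for $y$. It is finite because $\chi_\nu>0$. Put
\[
n_k=a_{k+1}-a_k\geq1,\qquad w_k=\log(2n_k),\qquad s_k=\sum_{a_k\leq j<a_{k+1}}\dist(f^j(y),X)^\alpha.
\]
For $a_k\leq j<a_{k+1}$, the interval $[j,a_{k+2}+1]$ is not tame. By Part 1,
\[
s_k\geq\gamma^\alpha n_k(n_k+n_{k+1}+1)^{-1/4}.
\]
If $n_{k+1}\leq2n_k^2$, this gives $s_k\geq\gamma^\alpha(n_k/2)^{1/2}$, so $w_k\leq C's_k$ with $C'$ independent of $\nu$. Otherwise $w_k\leq\frac12w_{k+1}$. In both cases $w_k\leq\frac12w_{k+1}+C's_k$. Summing over $k<N$ and using tameness, we obtain
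\[
\log|Df^{a_{N+1}}(y)|\leq(A+2)\sum_{k\leq N}w_k\leq2(A+2)\Big(w_N+C'\sum_{k\leq N}s_k\Big).
\]
Since $w_N\leq\log(2a_{N+1})$, dividing by $a_{N+1}$ and letting $N\to\infty$ proves the proposition.
\end{proof}

\subsection{Fibonacci maps}
A symbolic counterpart of the phase transition below was found by Bruin and Leplaideur \cite{BL15}, for potentials on the full shift that are not H\"older.

Let $f(x)=|x|^\ell+c$ be a Fibonacci map with $\ell>2$. It has negative Schwarzian derivative and is not renormalizable. The closure $X=\omega(0)$ of its critical orbit is a minimal Cantor set \cite{LM93,BKNS96}. By the standard theory \cite{dMvS93}, all its periodic points are repelling and it is exact on $[f(0),f^2(0)]$. So this restriction is in $\sA$.

Let $q_0=1$, $q_1=2$ and $q_{k+1}=q_k+q_{k-1}$. Put $d_k=f^{q_k}(0)$ and $r_k=|d_k|$. Let $z_k$ be the smallest positive zero of $f^{q_k}$. Define $F_k(y)=f^{q_k-1}(c+y)$, so that $f^{q_k}(x)=F_k(|x|^\ell)$. We use the following combinatorial facts, valid for large $k$; see \cite[\S2]{BKNS96}.
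\begin{itemize}
\item $r_k>z_{k-1}>r_{k+1}$, and $d_k$ and $d_{k+2}$ have opposite signs.
\item $F_k$ maps an interval $(-\tau_k,z_{k-1}^\ell)\ni0$ diffeomorphically onto the interval between $d_{k-4}$ and $d_{k-2}$. It sends the points $-\tau_k$, $0$, $z_{k+1}^\ell$, $z_k^\ell$, $r_{k+1}^\ell$ to $d_{k-4}$, $d_k$, $\pm z_{k-1}$, $0$, $d_{k+2}$, respectively.
\end{itemize}

The next lemma expresses the bounded geometry of these maps. The ideas come from \cite{LM93,KN95,BKNS96}; we include a proof of the form we need. We write $\asymp$ for equality up to factors bounded independently of $k$.

\begin{lemm}\label{l:fib}
There is $C$ such that $|Df^{q_k}(x)|\leq C$ whenever $|x|\leq r_{k+1}$.
\end{lemm}

\begin{proof}
{\bf 1.} Put $\eps_k=r_{k-4}/r_k-1>0$. By negative Schwarzian derivative, $F_k$ does not decrease the cross-ratio $\frac{(y_4-y_1)(y_3-y_2)}{(y_2-y_1)(y_4-y_3)}$ of four ordered points. Applying this to $-\tau_k,0,z_{k+1}^\ell,z_k^\ell$ gives
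\[
\frac{z_{k+1}^\ell}{z_k^\ell-z_{k+1}^\ell}\leq\frac{r_{k-4}}{r_{k-4}-r_k}\cdot\frac{r_k-z_{k-1}}{z_{k-1}}.
\]
The numbers $r_k,z_{k-1},z_k,z_{k+1}$ all lie in $[r_{k+3},r_{k-1}]$. Therefore
\[
\frac{\eps_k}{1+\eps_k}\leq\eps_{k+3}\big((1+\eps_{k+3})^\ell-1\big).
\]
For small $\eps_{k+3}$ the right side is $O(\eps_{k+3}^2)$. So $\eps_{k+3}\geq\min\{\eps_k,\eps_*\}$ for some $\eps_*>0$, and $\inf_k\eps_k>0$.

\medskip
{\bf 2.} By Part 1, the interval between $d_k$ and $d_{k+2}$ has definite space on both sides within the interval between $d_{k-4}$ and $d_{k-2}$. The Koebe principle \cite[Chapter IV]{dMvS93} gives
\begin{equation}\label{e:koebe}
|DF_k|\asymp r_k/r_{k+1}^\ell\quad\text{on }[0,r_{k+1}^\ell].
\end{equation}
Differentiate $F_{k+1}(y)=F_{k-1}(|F_k(y)|^\ell)$ at $y=0$ and use \eqref{e:koebe}. With $\rho_k=r_k/r_{k+1}$, the result is
\[
\rho_{k+1}^\ell\asymp\rho_k\,\rho_{k-1}.
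\]
Since $\ell>2$, the sequence $\rho_k$ is bounded. For $|x|\leq r_{k+1}$, we conclude from \eqref{e:koebe} that $|Df^{q_k}(x)|=\ell|x|^{\ell-1}|DF_k(|x|^\ell)|=O(\rho_k)=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}\textup{(b)}]
Call an orbit segment a \emph{$k$-segment} if it has length $q_k$ and starts at a point $x$ with $|x|\leq r_{k+1}$. For $k$ larger than some $k_0$, such a point satisfies $|x|<z_{k-1}$, and so $|f^{q_{k-1}}(x)|\leq r_{k-1}$. Thus a $k$-segment is a $(k-1)$-segment followed by a $(k-2)$-segment.

The critical orbit begins with a $k$-segment for every $k$. Take a piece of this orbit of length $n$, and an initial $k$-segment containing it. Subdivide that segment repeatedly, down to index at most $k_0$. The segments straddling a given end of the piece are nested and have distinct indices. Each maximal segment contained in the piece is a child of one of them, and has index $O(\log n)$.

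The piece is therefore a concatenation of $O(\log 2n)$ segments and a bounded number of single steps. By Lemma \ref{l:fib} there is $A$ with $|Df^n(f^j(0))|\leq(2n)^A$ for all $j\geq0$ and $n\geq1$. This bound extends to $X$ by continuity. Proposition \ref{p:poly} and Lemma \ref{l:freeze} finish the proof.
\end{proof}

\begin{rema}
It is remarked in \cite[\S1.1]{LRL14a} that Fibonacci maps satisfy \eqref{e:growth} for $\ell$ slightly larger than $2$. This is not the case: by \eqref{e:koebe}, $|Df^{q_k}(f(0))|\asymp\rho_k^\ell$ is bounded for every $\ell>2$. The theorems of that paper do not depend on the remark.
\end{rema}

\section{The remaining potentials in $\cU$}\label{s:further}
Suppose $f\in\sA$ has a single critical point $c$ in $J(f)$, of order $\ell$, and that $\log|Df|-(\ell-1)\log|x-c|$ is Lipschitz on $J(f)$, as it is for real analytic maps. Then Theorem \ref{t:main} covers every potential \eqref{e:U} with $g$ Lipschitz.

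For a real analytic map with several critical points, it covers the coefficients $b_c$ proportional to those of $\log|Df|$. Our argument does not reach other coefficients. The function $\log|x-c|$ has unbounded variation, and we control the singular part of $u$ only through the sign of the Lyapunov exponent.

\begin{prob}
Let $f\in\sA$ be real analytic. Does $(*)$ hold for every potential \eqref{e:U} with $g$ Lipschitz and arbitrary $b_c\geq0$?
\end{prob}

\end{document}
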